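\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cd}{\operatorname{cd}}
\def\co{\colon\thinspace}
\def\d{\partial}

\begin{document}

\title{Extensions, amalgams, and nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} Primary 53C20.
{\it Keywords:} aspherical manifold, nonpositive curvature, cusp, end, graph of groups.}

\begin{abstract}
Any group built from fundamental groups of complete manifolds of bounded nonpositive curvature by repeatedly taking subgroups, extensions, amalgamated products, and HNN extensions is the fundamental group of a complete manifold of sectional curvature $\le -1$.
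\end{abstract}

\maketitle

\section{Introduction}

Manifolds below are smooth, groups are countable, and $K$ denotes the sectional curvature of a Riemannian metric. A complete manifold of $K\le 0$ is aspherical, so its fundamental group has finite cohomological dimension. That property passes to subgroups, extensions, amalgamated products, and HNN extensions. We show that all these operations can be carried out, and iterated, in nonpositive curvature if the dimension is allowed to grow.

\begin{thm}
\label{thm: main}
There is a class of groups $\T$ that contains the fundamental group of every complete manifold of $-1\le K\le 0$ and has the following properties.
\begin{itemize}
\item[(1)] $\T$ is closed under
\begin{itemize}
\item[(1a)] subgroups, and torsion-free overgroups of finite index,
\item[(1b)] extensions,
\item[(1c)] amalgamated products and HNN extensions along arbitrary subgroups.
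\end{itemize}
\item[(2)] Every group in $\T$ is the fundamental group of a complete manifold of $K\le -1$. In fact, if $M$ is any aspherical manifold without boundary and $\pi_1(M)\in\T$, then $M\times\R^k$ admits a complete metric of $K\le -1$ for all large $k$.
\end{itemize}
\end{thm}

The class $\T$ consists of the fundamental groups of {\it tempered\,} manifolds, which are the complete manifolds of $K\le 0$ that carry a certain kind of exhaustion function, see Section~\ref{sec: tempered}.

Nothing is assumed about the monodromy in (1b), or about the edge groups in (1c). Consequently $\T$ contains all torsion-free one-relator groups, all poly-free groups, all elementary amenable groups of finite cohomological dimension, and the fundamental groups of all iterated fiber bundles of closed manifolds of $K\le 0$ (Example~\ref{ex: groups}).

The proof gives more:
\begin{itemize}
\item (1c) holds for any countable graph of groups whose vertex groups come from tempered manifolds of bounded dimension, and in particular for ascending unions, see Corollary~\ref{cor: closure}.
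\item The lower bound for $k$ in (2) depends only on $\pi_1(M)$ and $\dim(M)$, see Corollary~\ref{cor: stable}.
\item For a fixed group in $\T$ and in high dimensions, curvature imposes no restriction on a $\pi_1$-incompressible end beyond those imposed by asphericity, see Corollary~\ref{cor: ends}.
\end{itemize}

Some hypothesis on the group is necessary: Gromov~\cite{Gro} and Izeki--Nayatani~\cite{IN} found finite aspherical complexes that are homotopy equivalent to no complete manifold of $K\le 0$. The factor $\R^k$ is necessary too. Belegradek~\cite{Bel-obs} and Belegradek--Nguy\~{\^e}n Phan~\cite{BNP} obtained restrictions on complete manifolds of $K\le 0$, and on their ends, that apply to nilpotent groups and to higher rank uniform lattices. Theorem~\ref{thm: main} is a stable converse to such restrictions for every group in $\T$. The subject is surveyed in~\cite{Bel-sur}.

The closest earlier existence results concern particular geometries. Anderson~\cite{And} treated vector bundles over closed manifolds of $K\le 0$. Complete negatively curved metrics on $B\times\R$ were constructed when $B$ is infranil~\cite{BK}, a Sol $3$-manifold~\cite{NP}, a product of certain circle bundles and other manifolds~\cite{Bel-ends}, or one of a family of graph manifolds~\cite{FS}. The classical gluing theorems for CAT($0$) spaces~\cite[Chapter II.11]{BH} require isometric convex subspaces, which are usually not available in (1c).

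The difficulty in (1b) is that the monodromy need not preserve any metric on the fiber. We use one copy of the fiber for each chart of the base, and shrink the copies along a cusp at rates that depend on the point of the base. Near the edge of its chart a copy is so small compared with the others that it can be untwisted into a trivial Euclidean bundle. A cross term in the metric makes it possible to cut off the cusps of the fiber itself, and this is why the construction can be iterated.

The resulting metrics have infinite volume, and no lower curvature bound is claimed. We do not know whether $\T$ contains the fundamental group of {\it every\,} complete manifold of $K\le 0$.

Section~\ref{sec: tempered} introduces tempered manifolds, and Section~\ref{sec: cusps} shows how to obtain them from cusps with boundary. The main technical result, Theorem~\ref{thm: cusp}, is stated and applied in Section~\ref{sec: groups}. It is proved in Section~\ref{sec: proof}, using the curvature estimates of Section~\ref{sec: bundles}.

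\section{Tempered manifolds}
\label{sec: tempered}

A complete manifold $(M,g)$ of $K\le 0$ is {\it tempered\,} if it has smooth functions $\alpha$, $\beta$ with bounded gradients and with Hessians bounded below such that $\psi:=\alpha-\beta$ is nonnegative and proper. We always scale the functions so that
\[
|d\alpha|,\ |d\beta|\le\tfrac12,\qquad \nabla^2\alpha,\ \nabla^2\beta\ge -g.
\]
The same definition applies to the orbifold $Y/G$, where $G$ acts properly and isometrically on a Hadamard manifold $Y$. Let $\T_n$ be the class of fundamental groups of connected tempered manifolds of dimension $\le n$, and $\T=\bigcup_n\T_n$.

\begin{ex}
\label{ex: bounded}
A complete manifold of bounded curvature has a smooth exhaustion function with bounded gradient and Hessian~\cite{Tam}. Hence complete manifolds of $-1\le K\le 0$ are tempered, with $\beta=0$. In particular, $\T$ contains all free groups, and all torsion-free discrete subgroups of $GL_n(\R)$. Products of tempered manifolds are tempered.
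\end{ex}

Covering spaces are handled with the following lemma.

\begin{lem}
\label{lem: cover}
Let $G$ act properly and isometrically on $Y$, and let $N\le G$. There is a smooth $N$-invariant function $u\ge 0$ on $Y$ such that for each compact $C\subset Y$ the gradient and Hessian of $u$ are bounded on $GC$, and $u$ is proper on $GC/N$.
\end{lem}
\begin{proof}
Choose a smooth $a\ge 0$ with $\sum_\gamma a(\gamma^{-1}y)=1$ whose support has compact intersection with each $GC$. Fix a proper left-invariant metric on $G$, and set $u(y)=\sum_\gamma d(\gamma,N)\,a(\gamma^{-1}y)$. On $\gamma C$ the function $u-d(\gamma,N)$ is $C^2$ bounded independently of $\gamma$.
\end{proof}

We fix some notation. Symmetric bilinear forms are identified with quadratic forms, so a product of two $1$-forms is a quadratic form. Set $\Rm(X,Y)=\langle R(X,Y)Y,X\rangle$ and
\[
(P\wedge Q)(X,Y)=P(X,X)Q(Y,Y)+P(Y,Y)Q(X,X)-2P(X,Y)Q(X,Y).
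\]
Then $P\wedge Q\ge 0$ for $P,Q\ge 0$, and $K\le -c$ means $\Rm\le-\frac c2\, g\wedge g$. The boundary of a domain $\{u\le 0\}$ has second fundamental form $\II=\nabla^2u/|du|$ on $\ker du$, and is {\it strictly convex\,} if $\II>0$.

A {\it small function\,} on a manifold is a smooth $\delta>0$ such that $\delta$, $|d\delta|$, $|\nabla^2\delta|$, $|d\delta|^2/\delta$ lie below a prescribed positive continuous function. To get one, square a combination of a partition of unity with small positive coefficients.

\begin{rmk}
\label{rmk: defining}
Replacing $u$ by $(e^{\kappa u}-1)/\kappa$, for a positive function $\kappa$, changes neither $\{u\le 0\}$ nor $du$ along the boundary, and adds $\kappa\,du^2$ to the Hessian there. For large $\kappa$ this turns a strict lower bound for $\nabla^2u$ on $\mathcal H\cap\ker du$, where $\mathcal H$ is a subbundle of the tangent bundle, into the same bound on $\mathcal H$ near the boundary.
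\end{rmk}

\section{Cusps with boundary}
\label{sec: cusps}

Let $V$ be a connected manifold without boundary, and let $t$ be the last coordinate on $V\times\R$. A {\it cusp over $V$} is a closed domain $X\subset\{t\ge 0\}$ with smooth boundary, together with a metric $g$ such that
\begin{itemize}
\item[(C1)] $t$ is proper on $X$, each line $\{v\}\times\R$ meets $X$, and $\d_t$ points strictly inward along $\d X$;
\item[(C2)] $|\d_t|=1$, $|dt|\le 1+e^{-t}$, and $g|_{V\times\{t\}}\to 0$ as $t\to\infty$, uniformly on compact subsets of $V$;
\item[(C3)] for some $c>0$ we have $K\le -c$, and the product of any two negative principal curvatures at a point of $\d X$ is at most $c/2$.
\end{itemize}
Thus $X$ is complete, and $\d X$ is a graph over $V$. Note that one principal curvature may be arbitrarily negative.

\begin{thm}
\label{thm: complete}
If there is a cusp over $V$, then $V\times\R$ admits a tempered metric of $K\le -1$.
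\end{thm}

Condition (C3) is modelled on the criteria of Alexander--Berg--Bishop~\cite{ABB} and Kosovski\u{\i}~\cite{Kos}. Complete extensions of compact negatively curved manifolds whose boundary has at most one negative principal curvature were constructed by Wang--Zhu~\cite{WZ}. We need the noncompact case, with an error term, so we give a proof.

\begin{proof}
{\it Making the boundary convex.} Extend $g$ slightly past $\d X$, and let $r$ be the signed distance to $\d X$, positive outside $X$. Let $A$ be the second fundamental form of $\d X$, with eigenvalues $a_i$. For a small function $\e$ on $\d X$ set $P=\frac12\big(\sqrt{A^2+\e^2}-A\big)$. Then $P>0$ and $A+P>0$. Extend $P$ to a collar by pulling it back along the normal lines.

For $s\in[0,1]$ let $\Rm_s$ be the curvature of $g+2srP$ at points of $\d X$. By the Gauss equation, on planes tangent to $\d X$
\[
\Rm_s=\Rm+\tfrac12A\wedge A-\tfrac12(A+sP)\wedge(A+sP).
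\]
In an eigenbasis of $A$ the correction is diagonal with entries $a_ia_j-b_ib_j$, where $b_i$ are the eigenvalues of $A+sP$. If $\e=0$, then $b_i=a_i$ for $a_i\ge 0$, and $b_i=(1-s)a_i$ otherwise, so these entries are $\le c/2$. Hence for small $\e$ the sectional curvatures of $\Rm_s$ on tangent planes are $\le -c/3$.

Let $\Phi$ be smooth, zero on $(-\infty,0]$, with $\Phi''>0$ on $(0,\infty)$ and $\Phi'(1)=1$. For a small function $\delta$ on $\d X$ set $\tilde g=g+2\delta\,\Phi(r/\delta)P$ and $D=X\cup\{0\le r\le\delta\}$. Curvature is affine in the second derivatives of the metric, so on $D-X$ the curvature of $\tilde g$ is
\[
\Rm_{\Phi'}-\frac{\Phi''}{\delta}\,P\wedge\Big(dr-\frac r\delta\, d\delta\Big)^2
\]
up to an error that can be made arbitrarily small by the choice of $\delta$. The second term is nonpositive. It tends to $-\infty$ as $\delta\to 0$ unless $\Phi'$ is near $0$ or the plane is nearly tangent to $\d X$, and in those two cases the first term suffices. All of this is locally uniform on $\d X$, so we can arrange $K\le -c/4$ on $D$. The second fundamental form of $\d D$ is close to $A+P$, so $\d D$ is strictly convex. Since $\tilde g\ge g$, we may also assume that $D$ is complete, that it lies within distance $1$ of $X$, and that $|dt|\le 1+2e^{-t}$ on $D$.

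{\it Completing the metric.} By Remark~\ref{rmk: defining}, near $\d D$ we can write $D=\{w\le 0\}$ with $\nabla^2w>0$ and $|dw|\ge 1$. Take a new small function $\delta$, and set $s=w/\delta$. Let $\eta(s)=e^{4-4/s}$ for $s>0$ and $\eta=0$ otherwise, so that $\eta''\ge\eta'\ge0$ for $s\le 1$. Then
\[
\nabla^2\eta(s)=\eta''ds^2+\frac{\eta'}{\delta}\big(\nabla^2w-2\,ds\,d\delta-s\nabla^2\delta\big)
\ge\frac{\eta'}{\delta}\Big(\nabla^2w-\frac{d\delta^2}{\delta}-s\nabla^2\delta\Big)\ge 0.
\]
So $\rho=1-\eta(s)$ is concave on $M=D\cup\{s<1\}\cong V\times\R$. The metric $\rho^{-2}\tilde g$ on $M$ is complete, and its curvature on a plane $\pi$ equals $\rho^2K_{\tilde g}(\pi)+\rho\operatorname{tr}_\pi\nabla^2\rho-|d\rho|^2$. This is bounded above by a negative constant, because $|d\rho|\ge 1$ where $\rho\le\frac12$. The metric on $D$ is unchanged, so $D$ lifts to a convex subset of the universal cover $\widetilde M$.

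{\it Finding $\alpha$ and $\beta$.} For $x\in\widetilde X$ let $x_L$ be the point with $t=L$ on the $\d_t$-line through $x$. By (C2), $d(x_L,x'_L)\to 0$ for all $x,x'$, and $\log(e^t+2)$ is $1$-Lipschitz on $\widetilde D$. Fix $o\in\widetilde X$, and let $b$ be a subsequential limit of $d(\cdot,o_L)-L$. It follows that $b$ is a $\pi_1(M)$-invariant Busemann function with $-t-2\le b\le -t$ on $\widetilde X$. It is convex and $C^2$ by~\cite{HI}. Let $\beta$ be a smooth fine $C^2$ approximation of $b/4$ on $M$. Let $\alpha=\zeta(d(\cdot,D))$, where $\zeta$ is smooth, convex, equal to a large constant near $0$, and eventually of slope $\frac12$. If $x$ is a point of $X$ nearest to $y$, then $(\alpha-\beta)(y)\ge \frac14\big(t(x)+d(x,y)\big)$, so $\alpha-\beta$ is nonnegative and proper. Finally, rescale the metric.
\end{proof}

\section{Groups and ends obtained from cusps}
\label{sec: groups}

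The following theorem is proved in Section~\ref{sec: proof}.

\begin{thm}
\label{thm: cusp}
\textup{(1)} Let $1\to N\to\G\to\Pi\to 1$ be exact. Suppose that $\Pi\in\T_n$, and that $N$ is a torsion-free subgroup of a group $G$ acting properly and isometrically on a Hadamard manifold $Y$ of dimension $\le m$ with $Y/G$ tempered. Then there is a manifold $V$ with $\pi_1(V)\cong\G$ such that there is a cusp over the total space of every vector bundle over $V$.\newline
\textup{(2)} Let $\G$ be the fundamental group of a countable connected graph of groups with vertex groups in $\T_m$. Then there is a cusp over a manifold $V$ with $\pi_1(V)\cong\G$.\newline
In both cases $\dim(V)$ is bounded in terms of $m$ and $n$.
\end{thm}

\begin{cor}
\label{cor: closure}
The class $\T$ is closed under subgroups, torsion-free overgroups of finite index, and extensions. It contains the fundamental group of every countable graph of groups with vertex groups in $\T_m$.
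\end{cor}
\begin{proof}
Combine Theorems~\ref{thm: complete} and~\ref{thm: cusp}. Only overgroups need a comment. Passing to a subgroup, we may assume that $\G_0\in\T$ is normal of index $k$ in $\G$. If $Y/\G_0$ is tempered, then $\G$ embeds in the wreath product $\G_0\wr(\G/\G_0)$, which acts on $Y^k$ with tempered quotient. Apply (1) with $\Pi=1$.
\end{proof}

\begin{ex}
\label{ex: groups}
The following groups lie in $\T$.
\begin{enumerate}
\item Torsion-free one-relator groups. Such a group is either free, or embeds in an HNN extension of a torsion-free one-relator group with a shorter relator~\cite[Section IV.5]{LS}.
\item Poly-free groups, and hence braid groups.
\item Fundamental groups of iterated fiber bundles whose base and fibers are closed manifolds admitting metrics of $K\le 0$.
\item Elementary amenable groups of finite cohomological dimension. They are torsion-free and virtually solvable of finite Hirsch length~\cite{HL}. So a finite index subgroup has a finite subnormal series whose factors embed in $\mathbb Q$~\cite[Section 5.2]{LR}, and a subgroup of $\mathbb Q$ is an ascending union of cyclic groups. Thus an elementary amenable group is the fundamental group of a complete manifold of $K\le 0$ if and only if it has finite cohomological dimension.
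\item The Collins--Miller group~\cite{CM}, which comes from a free group by three successive HNN extensions. It has a finite classifying space and unsolvable word problem.
\end{enumerate}
\end{ex}

\begin{cor}
\label{cor: stable}
Given $\G\in\T$ and $d$, there is $k_0$ such that $M\times\R^k$ admits a complete metric of $K\le -1$ whenever $k\ge k_0$ and $M$ is an aspherical $d$-manifold without boundary with $\pi_1(M)\cong\G$.
\end{cor}
\begin{proof}
We use the stable equivalence theorem~\cite{Maz, Hir}: if $l$-manifolds $M_0$, $M_1$ without boundary are tangentially homotopy equivalent, then $M_0\times\R^j$ and $M_1\times\R^j$ are diffeomorphic for $j\ge l+2$. (Compactness is not needed. General position gives open embeddings of each product in the other that are tangentially homotopy inverse. On a compact domain with an $l$-dimensional spine their composite is isotopic to the inclusion. Correcting the two embeddings in turn by ambient isotopies makes them mutually inverse on an exhausting sequence of such domains.)

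Take $V$ from Theorem~\ref{thm: cusp}(1) with $N=\G$. By Theorem~\ref{thm: complete} it is aspherical, hence homotopy equivalent to $M$. For $l=d+2\dim(V)+1$ there is a vector bundle over $V$ whose total space $V'$ has dimension $l$ and is tangentially homotopy equivalent to $M\times\R^{l-d}$. Now $V'\times\R^{j-1}$ is a vector bundle over $V$, so Theorem~\ref{thm: complete} gives the desired metric on $V'\times\R^j$.
\end{proof}

Following~\cite{BNP}, a connected boundary is {\it $\pi_1$-incompressible\,} if its inclusion is $\pi_1$-injective. The manifold that it bounds is not assumed compact.

\begin{cor}
\label{cor: ends}
Given $\G\in\T$, there is $n_0$ such that for each closed connected manifold $B$ with $\pi_1(B)\cong\G$ and $\dim(B)\ge n_0$ the following are equivalent:\newline
\textup{(i)} $B$ is the $\pi_1$-incompressible boundary of an aspherical manifold;\newline
\textup{(ii)} $B$ is the $\pi_1$-incompressible boundary of a compact manifold whose interior admits a complete metric of $K\le -1$.
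\end{cor}
\begin{proof}
Clearly (ii) implies (i). Suppose $B=\d L$ as in (i). Passing to a cover and discarding the extra boundary components, we may assume $\pi_1(B)\cong\pi_1(L)$ via the inclusion. If $\dim(B)>\cd(\G)$, then $B$ is null-homologous mod $2$ in $L$, so $L$ is compact. By~\cite{Wal-fin} it is simple homotopy equivalent to a finite complex of dimension $e=\max(3,\cd(\G))$. Thickenings of this complex of any given dimension $\ge 2e+1$ correspond bijectively to stable vector bundles over it~\cite{Wal-thick}. Hence $L\cong L_0\times D^k$ with $\dim(L_0)=2e+1$, and Corollary~\ref{cor: stable} applies to $\Int L_0$.
\end{proof}

\section{Bundles with shrinking fibers}
\label{sec: bundles}

Let $F$, $r$ be functions with Hessians $H_F$, $H_r$ in a metric $g_0$, and suppose that $g=g_0-2\,dF\,dr$ is positive definite. The Gauss formulas for the graph of $(F,r)$ in the product with the Minkowski plane are
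\begin{align}
\label{eq: hess}
\nabla_g^2u&=\nabla_{g_0}^2u+\langle du,dr\rangle_g H_F+\langle du,dF\rangle_g H_r,\\
\label{eq: gauss}
\Rm_g&=\Rm_{g_0}-\big(1+\langle dF,dr\rangle_g\big)H_F\wedge H_r\\
\notag
&\qquad\quad\ -\tfrac12|dr|_g^2\,H_F\wedge H_F-\tfrac12|dF|_g^2\,H_r\wedge H_r.
\end{align}
In this section $f$ is a positive function on a Riemannian manifold $(M,g_M)$, and we write $\theta=df/f$ and $\nu=\theta/|\theta|$. Both lemmas are pointwise statements. The first one needs no compactness, and no upper bound on $\nabla^2\beta$.

\begin{lem}
\label{lem: flat}
Suppose that $f\le\frac1{10}$, that $1\le|\theta|\le 1/f$, and that $f^{-1}\nabla^2f$ is at least $g_M$ and at least $\theta^2/2$. Let $Y$ have $K\le 0$, and let $\beta$ be a function on $Y$ with $|d\beta|\le 1$ and $H:=\nabla^2\beta+g_Y\ge 0$. On $M\times Y$ set
\[
v=f^2g_Y,\qquad g_0=g_M+v,\qquad g=g_0-2f^{10}\theta\,d\beta.
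\]
\textup{(a)} We have $\pm(g-g_0)\le f^8g_0$. There is $\kappa\ge 0$ such that $\langle\xi,\xi'\rangle_g=\langle\xi,\xi'\rangle+\kappa\langle\xi,\nu\rangle\langle\xi',\nu\rangle$ for all covectors $\xi,\xi'$ on $M$.\newline
\textup{(b)} If $K_M\le -c$ with $0<c\le\frac14$, then $K_g\le -c/4$.\newline
\textup{(c)} There is a form $\Theta\ge|\theta|\big(v/2+f^{10}H\big)$ such that for every function $u$ on $M\times Y$
\[
\nabla_g^2u=\nabla_\times^2u+\langle d_Mu,\nu\rangle\Theta-2\theta\,d_Yu+\mathcal E,\qquad
\pm\mathcal E\le f^5|d_Yu|_{g_Y}\big(\Theta+f^{-1}\nabla^2f\big),
\]
where $\nabla^2_\times$ is the Hessian of the Riemannian product.
\end{lem}
\begin{proof}
Let $P=f^{-1}\nabla^2f+|\theta|^2v$. The warped product formulas~\cite{BO} give
\[
\Rm_{g_0}\le\Rm_M-\tfrac12P\wedge v,\qquad
\nabla^2_{g_0}u=\nabla^2_\times u+\langle d_Mu,\theta\rangle v-2\theta\,d_Yu.
\]
Take $F=f^{10}/10$ and $r=\beta$. Their differentials are $g_0$-orthogonal, with squared norms $a=f^{20}|\theta|^2$ and $b\le f^{-2}$, so $ab\le f^{16}$. In the metric $g$ their Gram matrix is
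$\frac1{1-ab}\left(\begin{smallmatrix}a&ab\\ab&b\end{smallmatrix}\right)$, and covectors $g_0$-orthogonal to both are unaffected. This proves (a). Next,
\[
H_F=f^{10}(P+9\theta^2)\le 19f^{10}P,\qquad H_r=H+C_1+C_2,
\]
where $C_1=-2\theta\,d\beta$ and $C_2=-f^{-2}v$. Using $d\beta^2\le bv$ and completing squares we get
\begin{equation}
\label{eq: squares}
\pm aC_i\le f^8H_F,\qquad f^{10}C_1+9bf^{20}\theta^2\ge -v/9.
\end{equation}
By \eqref{eq: gauss}, $(1-ab)(\Rm_{g_0}-\Rm_g)$ is the sum of the following four left-hand sides:
\begin{align*}
H\wedge\big(H_F+aC_1+aC_2+\tfrac a2H\big)&\ge 0,\\
C_2\wedge\big(H_F+aC_1+\tfrac a2C_2\big)&\ge -38f^8\,P\wedge v,\\
\tfrac a2\,C_1\wedge C_1&=-a\,\theta^2\wedge d\beta^2\ge -2ab\,P\wedge v,\\
H_F\wedge C_1+\tfrac b2H_F\wedge H_F&\ge P\wedge\big(f^{10}C_1+9bf^{20}\theta^2\big)\ge-\tfrac19P\wedge v.
\end{align*}
The last line uses $\theta^2\wedge C_1=0$. Hence $\Rm_g\le\Rm_M-\frac14P\wedge v$, and (b) follows because $P\ge g_0\ge g/2$. Finally, \eqref{eq: hess} gives the identity in (c) with
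\[
\Theta=|\theta|\Big(v+f^{10}\,\frac{H_r+bH_F}{1-ab}\Big),\qquad
\mathcal E=\langle d_Yu,d\beta\rangle_{g_0}\frac{H_F+aH_r}{1-ab}.
\]
The lower bound on $\Theta$ follows from \eqref{eq: squares}. The bound on $\mathcal E$ follows from $0\le H_F+aH_r\le 38f^{10}P+aH$, together with $aH\le f^9\Theta$ and $|\theta|^2v\le 2\Theta/f$.
\end{proof}

The second lemma allows arbitrary twisting, but only on a compact set. The idea of overcoming the twisting of a bundle by the curvature of its fibers goes back to~\cite{And}.

\begin{lem}
\label{lem: twisted}
Let $E\to M$ be a fiber bundle with a connection and a fiberwise metric $q$ of $K<0$, extended by zero on horizontal vectors. Fix functions $r$, $w$ on $E$, a compact set $\mathcal K\subset E$, and $c,\delta>0$. There is $\Lambda_0$ with the following property. Set
\[
v=f^2q,\qquad g_0=g_M+v,\qquad g=g_0-2f^{10}\theta\,dr,\qquad \Theta=|\theta|v.
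\]
At each point of $\mathcal K$ where $K_M\le -c$ and
\[
|\theta|\ge\Lambda_0,\qquad f|\theta|^{10}\le 1,\qquad c\big(|\theta|g_M+\theta^2\big)\le f^{-1}\nabla^2f\le|\theta|^3g_M,
\]
we have:\newline
\textup{(a)} $\pm(g-g_0)\le f^8g_0$.\newline
\textup{(b)} $K_g\le -c/4$.\newline
\textup{(c)} $\nabla^2_gu=\nabla_M^2u+\langle du,\nu\rangle\Theta+\mathcal E$ with $\pm\mathcal E\le\delta|du|(\Theta+g)$, for every function $u$ on $M$.\newline
\textup{(d)} If along $\mathcal K$ the boundary of $\{w\le 0\}$ meets the fibers transversally in strictly convex hypersurfaces, then it has $\II\ge-\delta g$.
\end{lem}
\begin{proof}
Implied constants below do not depend on $f$. With $F=f^{10}/10$, the $g_0$-norms of $dF$, $H_F$, $dr$, $H_r$ are $O(f^{10}|\theta|)$, $O(f^{10}|\theta|^3)$, $O(f^{-1})$, $O(f^{-2})$. This gives (a). By \eqref{eq: hess} and \eqref{eq: gauss}, the connections and curvatures of $g$ and $g_0$ differ by $O(f^7)$, so it is enough to work with the Riemannian submersion $g_0$.

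In orthonormal frames its integrability tensor is $O(f)$. The second fundamental form of the fibers is $-v\,\nabla\log f$ plus a tensor independent of $f$, whose horizontal and vertical derivatives are $O(1)$ and $O(1/f)$. This gives (c), with $\pm\mathcal E\le O(1)|du|(v+fg)$.

Split a decomposable bivector into its horizontal, mixed, and vertical parts $\omega_1$, $\omega_2$, $\omega_3$. The parts $\omega_1$, $\omega_3$ are again decomposable. By O'Neill's formulas~\cite[Theorem 9.28]{Bes}, the curvature form on mixed bivectors is $-(f^{-1}\nabla^2f)\otimes v$ up to $O\big(|\omega_2|^2+|\omega_2|\,|\iota_\theta\omega_2|\big)$. Hence it is at most $-\frac c2|\theta||\omega_2|^2$ when $\Lambda_0$ is large. The remaining formulas bound the whole curvature form by
\begin{multline*}
\big(-c+O(f^2)\big)|\omega_1|^2-\tfrac c2|\theta||\omega_2|^2+\big(-c'f^{-2}+O(|\theta|^2)\big)|\omega_3|^2\\
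+O(f|\theta|)|\omega_1||\omega_2|+O(|\theta|)|\omega_1||\omega_3|+O(1/f)|\omega_2||\omega_3|,
\end{multline*}
where $-c'<0$ bounds the curvature of $q$ on $\mathcal K$. As $\Lambda_0\to\infty$, each coefficient in the second line becomes negligible against the geometric mean of the two corresponding diagonal coefficients. This proves (b).

For (d), let $X+U$ be a unit vector in $\ker dw$, with $X$ horizontal and $U$ vertical. Then $dw(U)=O(1)$, so $U=U_1+O(f)$ with $U_1$ vertical and in $\ker dw$. We have
\begin{gather*}
\nabla^2w(X,X)=O(1),\qquad \nabla^2w(X,U)=-\theta(X)\,dw(U)+O(|U|/f),\\
\nabla^2w(U,U)=\nabla^2_qw(U,U)+O(|\theta|).
\end{gather*}
Strict convexity in the fiber bounds the total from below by $c''|U_1|^2f^{-2}-O(|U_1|/f)-O(|\theta|)$ with $c''>0$, and hence by $-O(|\theta|)$. Since $1/|dw|=O(f)$, we get $\II\ge-O(f|\theta|)g$.
\end{proof}

\section{Proof of Theorem~\ref{thm: cusp}}
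\label{sec: proof}

\begin{proof}[Proof of (1)]
Let $W$ be a tempered manifold with $\pi_1(W)=\Pi$ and functions $\psi_W$, $\beta_W$; we may assume $\dim(W)=n$. If $\Pi=1$, take $W$ to be a point. The construction below then has a single fiber, with $\phi_0=2$, $\lambda_0=1$ and $V=Y/N$, and it makes no further demands on $Y$. Applying this case to a vector bundle complementary to $TV$, and using Theorem~\ref{thm: complete}, we obtain:
\begin{itemize}
\item[($\ast$)] $N$ is the fundamental group of a parallelizable tempered $(2m+1)$-manifold of $K\le -1$.
\end{itemize}
So when $\Pi\ne 1$ we may change $Y$ and $m$, and assume that $G=N$ and that $Y/N$ is a parallelizable $m$-manifold of $K\le -1$. Throughout, $c$ and $C$ are positive constants depending only on $n$.

\smallskip\noindent{\it Step 1: the cross-section.}
Using a triangulation, cover $W$ by open sets $U_0,\dots,U_n$, each a locally finite disjoint union of balls. We call the indices {\it colors}. Set $\ell_i=18+3i$. Choose smooth functions $\phi_i\co W\to[2,\ell_i]$ and $\lambda_i\co W\to[0,1]$ such that $\min_i\phi_i=2$, the support of $\lambda_i$ lies in $U_i$, and $\lambda_i=1$ near the closure of $\{\phi_i<\ell_i\}$. Call $i$ {\it leading\,} at the points where $\phi_i<3$, and choose a partition of unity $\chi_i$ subordinate to the sets $\{\phi_i<3\}$.

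For each ball of $U_i$ pick a lift $\widetilde U\subset\widetilde W$ and form $\G\times_N(\widetilde U\times Y)$. The union is a $\G$-equivariant flat bundle $\mathcal Y_i$ over the preimage of $U_i$. Its fibers are copies of $Y$, with the functions $\psi$, $\beta$ and an invariant orthonormal framing. Let $y_i$ be the fiber coordinate.

Over the preimage of $U_i\cap U_j$ there is a smooth equivariant bundle map $\sigma_{ij}\co\mathcal Y_j\to\mathcal Y_i$, because $\G$ acts freely and properly on the source, and $Y$ is contractible. Over $U_i\cap\{\phi_i>3\}$ let $\sigma_i$ be the center of mass of the points $\sigma_{ij}(y_j)$ with weights $\chi_j$. It is smooth and equivariant, and depends only on the base point and the leading coordinates. Using the framing, write
\[
y_i=\exp_{\sigma_i}(z_i),\qquad z_i\in\R^m.
\]
Let $\widetilde V$ be the bundle over $\widetilde W$ with one fiber coordinate for each color, namely $y_i$ over $U_i$ and $z_i$ over $\{\phi_i>3\}$, identified by this formula on the overlap. No leading coordinate is ever changed, so the identifications are consistent. The group $\G$ acts on $\widetilde V$, fixing the coordinates $z_i$. The action is free and proper because some color leads at each point. As $\widetilde V$ is contractible, $V=\widetilde V/\G$ has fundamental group $\G$.

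We define a nonnegative form $q_i$ on $V$. Where $\lambda_i=1$ it is $y_i^*g_Y$. Over $\{\phi_i>3\}$ regard $z_i$ as the fiber coordinate of a bundle over the space of the base point and the leading coordinates. Give this bundle the convex combination, with weights $\lambda_i$ and $1-\lambda_i$, of the connections $dy_i=0$ and $dz_i=0$. Let $q_i$ vanish on horizontal vectors, and on the fiber let it be
\[
e^{2(1-\lambda_i)|z_i|^2}\,\lambda_i^{-2}\,\big(z_i\mapsto\exp_{\sigma_i}(\lambda_iz_i)\big)^*g_Y .
\]
This extends smoothly to $\lambda_i=0$, where it is $e^{2|z_i|^2}|dz_i|^2$. Without the exponential factor it is a Hadamard metric in which $|z_i|$ is the distance to $0$. Hence the fiber has $K<0$, and the spheres $|z_i|=\mathrm{const}$ are strictly convex.

\smallskip\noindent{\it Step 2: the base.}
Apply Lemma~\ref{lem: flat} to the $t$-line, with $f=e^{-t}/20$ and fiber $(W,\beta_W)$, and call the result $M_0$. On $M_0$, and on every manifold built over it below, set
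\[
Q=\nabla^2(-t)+dt^2.
\]
On $M_0$ we have $Q=dt^2+\Theta\ge cg$. The Hessian of $\psi_W$ on $W$ is at least $-H$, so Lemma~\ref{lem: flat}(c) gives $|d\psi_W|\le A(t)$ and $\nabla^2\psi_W\ge -A(t)Q$ for a continuous function $A$. Let $\varrho$ solve $\varrho'=\delta(\varrho)$, $\varrho(0)=0$, for a small function $\delta$. Then along the boundary of the domain
\begin{equation}
\tag{A0}
\varrho(\psi_W)\le t
\end{equation}
we have $\II\ge cg$, and the outward normal is as close to the direction of $-\nabla t$ as we wish. The function $t$ is proper on this domain.

Therefore, after enlarging $A(t)\ge 1$, we have $|d\phi_i|\le A(t)$ and $\pm\nabla^2\phi_i\le A(t)Q$ on (A0). Choose $\tau(t)$ so that $\tau(0)=0$ and $1/\tau'$ is a small function. Specifically, we require $|\tau''|\le\tau'^2$ and $A^2\le\e\tau'$, where $\e<1$ is small depending on $n$.

\smallskip\noindent{\it Step 3: the metric and the domain.}
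We use a smooth function $h\co[0,\infty)\to(0,1)$ with $h(0)=40^{-20}$ such that $\Lambda:=-h'/h$ is constant near each integer and satisfies
\begin{equation}
\label{eq: h}
\Lambda(0)=40,\qquad 0\le\Lambda'\le\Lambda^2/20,\qquad\text{and hence}\qquad h\Lambda^{20}\le 1.
\end{equation}
These conditions let $1/\Lambda$ drop to any positive value within a unit interval. So $h$ can be built inductively, with $\Lambda(j+1)$ exceeding any prescribed number that depends on $h|_{[0,j]}$.

Say that a quantity attached to a point is {\it $a$-controlled\,} if, whenever $\tau(t)+a\le j$ for an integer $j$, it has a bound depending only on $j$, on $h|_{[0,j]}$, and on the choices in Steps 1 and 2. Compact sets are called $a$-controlled in the same sense. The proof imposes finitely many requirements of the form
\begin{equation}
\label{eq: delay}
\Lambda(\tau+a+2)\ \text{ exceeds a given $a$-controlled quantity},
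\end{equation}
and by the previous paragraph one $h$ satisfies all of them. For instance, we require that $\Lambda(\tau+2)\ge C\tau'$.

Set $f_i=h(\tau+\phi_i)$, and consider on $V\times[0,\infty)$ the form
\[
g=g_{M_0}+\sum_{i=0}^n\Big(f_i^2q_i-2f_i^9\,df_i\,d\big(\lambda_i\beta(y_i)\big)\Big).
\]
Lemma~\ref{lem: cover}, applied to $N\le G$ and to the diagonal $N\le G\times G$, gives functions $u_{ii}(y_i)$ and $u_{ij}(y_i,y_j)$. We choose them on one representative of each $\G$-orbit of lifted balls, or of pairs of lifted balls, and extend them invariantly. Set $S=1/h$ and $R(t)=S(\tau+14)$. Let $X^0$ be the set of points that satisfy (A0) and
\begin{align}
\tag{A1} \psi(y_i)&\le S(\tau+\phi_i+2)&&\text{if }\phi_i\le 15,\\
\tag{A2} u_{ij}&\le S(\tau+\phi_i+\phi_j+4)&&\text{if }\phi_i,\phi_j\le 15,\\
\tag{B} |z_i|&\le R(t)&&\text{if }\phi_i\ge 4.
\end{align}

At a point of $X^0$, use (A0), (A1), and (A2) with $j$ leading. They confine the base point and the coordinates with $\phi_i\le 5$ to a $12$-controlled set that is compact modulo $\G$. By \eqref{eq: delay}, the inequality in (B) therefore holds strictly where $3<\phi_i\le 5$. Adding (B) confines the whole point to a $14$-controlled compact set. So the inequalities in (A1) and (A2) hold strictly whenever their colors have $\phi\le 16$ and one of them has $\phi\ge 14$.

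Thus each inequality is automatically strict near the edge of the region where it is imposed. It follows that $X^0$ is closed, that $t$ is proper on it, and that it is locally cut out by a bounded number of smooth inequalities $u\le 0$, each with $\d_tu<0$. Every line $\{v\}\times\R$ eventually enters its interior.

\smallskip\noindent{\it Step 4: curvature.}
Near a point of $X^0$ we obtain $g$ from $M_0$ by adding one color at a time, in the following order:
\begin{itemize}
\item[(i)] the colors with $\phi_i\le 15$, in any order;
\item[(ii)] the colors for which $\lambda_i$ is not identically $1$ near the point, in increasing order;
\item[(iii)] the remaining colors.
\end{itemize}
Each intermediate manifold is called a {\it stage}. We apply Lemma~\ref{lem: flat} in cases (i) and (iii), and Lemma~\ref{lem: twisted} in case (ii). In case (ii) we have $\phi_i=\ell_i$, while the preceding stage and the relevant compact set are $(\ell_i-3)$-controlled. So by \eqref{eq: delay} the threshold $\Lambda_0$ is met for any $\delta$ such that $1/\delta$ is $(\ell_i-3)$-controlled.

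We verify the other hypotheses of the lemmas by induction, together with the following statements about a passage from a stage $M$ to the next stage $E$:
\begin{gather}
\label{eq: Q}
K_E\le -c,\qquad Q_E\ge\tfrac14(Q_M+\Theta)\ge cg;\\
\label{eq: bounded}
\text{the bounds $|du|\le A$, $\pm\nabla^2u\le AQ$ on $M$ persist on $E$ with $CA$ in place of $A$.}
\end{gather}
Suppose they hold up to $M$. Let $T$ be the sum of $\tau$, a constant, and at most two of the functions $\phi_i$. By \eqref{eq: bounded} and the choice of $\tau$, on $M$ we have $|dT-\tau'dt|\le\tau'/20$ and
\begin{equation}
\label{eq: T}
\nabla^2(-T)=\tau'Q-(\tau'+\tau'')\,dt^2-\nabla^2(T-\tau)\ \ge\ \tfrac12\tau'Q-4\,dT^2.
\end{equation}
For $f=f_i=h(T)$ we have $\theta=-\Lambda\,dT$ and $f^{-1}\nabla^2f=\Lambda\nabla^2(-T)+(\Lambda^2-\Lambda')\,dT^2$. Hence
\begin{equation}
\label{eq: f}
\tfrac12\Lambda\tau'Q+\tfrac12\theta^2\ \le\ f^{-1}\nabla^2f\ \le\ C|\theta|^2Q.
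\end{equation}
Also $\Lambda/2\le|\theta|\le\Lambda^2$, so $f|\theta|^{10}\le 1$ by \eqref{eq: h}. In case (ii) the form $Q$ is controlled, so the upper bound in \eqref{eq: f} is at most $|\theta|^3g_M$. Thus the appropriate lemma applies. Since $\langle -dt,\nu\rangle\ge\frac12$, its parts (b) and (c) give \eqref{eq: Q} and \eqref{eq: bounded}, which completes the induction.

In particular, $g$ is a metric of $K\le -c$ on $X^0$. It satisfies (C2): the bound on $|dt|$ follows from part (a) of the lemmas, and the other two conditions from the formula for $g$.

\smallskip\noindent{\it Step 5: the faces of $X^0$.}
We claim that the faces of types (A0)--(A2) are strictly convex, and that the faces of type (B) satisfy
\begin{equation}
\label{eq: II}
\II\ge -CR^{3/2}g,\qquad\text{and}\qquad \II\ge -CR^{-4}g\ \text{ on vectors in }\ker dt.
\end{equation}
We first examine each face at the stage where it appears.

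Write (A1) or (A2) as $u=F-S(T)\le 0$, and add the colors involved first. At that stage $|dF|\le A$ and $\nabla^2F\ge-AQ$, where $A$ is $(T-\tau-2)$-controlled. For (A1) this follows from Lemma~\ref{lem: flat}(c), since $\nabla^2\psi\ge -H$ on $Y$ and $f^{10}H\le 4Q$. No information about the position of $y_i$ is needed here, and this is the purpose of the cross term in the metric. For (A2) it follows from (A1) and Lemma~\ref{lem: cover}. On the face $S'dT=dF$, and $S''\le 2S'^2/S$. By \eqref{eq: T} and \eqref{eq: delay}, on tangent vectors
\[
\nabla^2u\ \ge\ \big(\tfrac12S'\tau'-A\big)Q-\big(4/S'+2/S\big)dF^2\ \ge\ \tfrac14S'\tau'Q.
\]
So $\II\ge cg$, and the angle between $du$ and $-dt$ is at most $\frac15$.

Now let $u=|z_i|-R(t)$, where $|z_i|=d(y_i,\sigma_i)$ over $U_i$, and add the leading colors first. Let $M$ be the stage just before color $i$. By Step 3 and \eqref{eq: bounded}, applied to local coordinates of $\sigma_i$, there is a $12$-controlled $A$ such that $|d\sigma_i|\le A$ and $|\nabla d\sigma_i(Z,Z)|\le AQ(Z,Z)$ on $M$. By \eqref{eq: h} and \eqref{eq: delay},
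\[
A\le R^{1/20},\qquad R\le R'\le R^{11/10},\qquad |R''|\le 3R^{6/5}.
\]
The horizontal part of $du$ is $\xi-R'dt$ with $|\xi|\le A$. This holds for the connection $dy_i=0$ and for $dz_i=0$, and hence for their convex combinations. In case (ii), Lemma~\ref{lem: twisted}(d) gives $\II\ge-R^{-4}g$. In the other cases, convexity of the distance function on $Y\times Y$ gives
\[
\nabla^2_\times u\ge(R'-A)Q_M-(R'+R'')\,dt^2.
\]
The error term of Lemma~\ref{lem: flat}(c) is at most $Q_M+\Theta$ by \eqref{eq: f}. On vectors tangent to the face $d_Yu=R'dt-\xi$, so there
\[
\nabla^2u\ \ge\ cR'g-(R'+R'')\,dt^2-2\theta\,(R'dt-\xi).
\]
Since $|du|\ge\max(R',1/f_i)$ and $f_i|\theta|\le 1$, the first bound in \eqref{eq: II} follows. On $\ker dt$ the right-hand side is at least $(cR'-CA|\theta|)g$. This is positive if $|\theta|\le R^{1/2}$. Otherwise
\[
\II\ge -CAf_i|\theta|\,g\ge -CA|\theta|^{-9}g\ge -CR^{-4}g.
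\]

It remains to see that these estimates survive the later stages. By part (c) of the lemmas, each later stage adds $\langle du,\nu\rangle\Theta+\mathcal E$ to the Hessian, and $\mathcal E=0$ in cases (i) and (iii). For faces (A0)--(A2) we have $\langle du,\nu\rangle\ge|du|/2$, so $\II\ge cg$ persists if $\delta$ is small. For faces (B), part (a) of the lemmas and the formula for the horizontal part of $du$ give $\langle du,\nu\rangle\ge R'/4$. Before a later stage of type (ii), both $|du|$ and $R$ are controlled, so there we may take $\delta$ below $R^{-4}$ and below $R'/(4|du|)$. This proves the claim.

\smallskip\noindent{\it Step 6: the last fiber, and corners.}
Given a vector bundle over $V$, choose a Euclidean structure and a metric connection, and let $q_*$ be $e^{2|z|^2}|dz|^2$ on the fibers. Add $f_*(t)^2q_*$ to $g$, and impose $|z|\le t+1$. Here $f_*(t)=h_*(t+2)$, where $h_*$ satisfies \eqref{eq: h} and is chosen after $h$. As $t$ is proper on $X^0$, we can let $-f_*'/f_*$ grow so fast that Lemma~\ref{lem: twisted} applies, with $r=0$ and with $\delta$ any prescribed positive function of $t$. Every face has $\langle du,-dt\rangle>0$. Hence (C2), the curvature bound, the strict convexity of faces, and \eqref{eq: II} are all preserved. The new face satisfies \eqref{eq: II}, and we count it among the faces of type (B).

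Let $u_k$ define the faces through a point, and let $\zeta=\sum a_k\,du_k$ with $a_k\ge 0$. We claim that
\begin{equation}
\label{eq: angle}
a_k|du_k|\le C|\zeta|\quad\text{for each face of type (B)}.
\end{equation}
Evaluating $\zeta$ on $\d_t$ gives $\sum a_k|\d_tu_k|\le|\zeta|$. This bounds the terms of types (A0)--(A2), for which $|du|\le C|\d_tu|$. A face of type (B) has $|du|\le C(|\d_tu|+du(e))$, where $e$ is the unit gradient of $u$ in its own fiber. Its color is not leading, so the other functions of type (B) have zero derivative along $e$. Evaluating $\zeta$ on $e$ proves \eqref{eq: angle}.

Use Remark~\ref{rmk: defining} so that the strictly convex faces have $\nabla^2u_k>0$, and so that for the other faces the bounds \eqref{eq: II} hold for $\nabla^2u_k/|du_k|$ on all vectors, respectively on all of $\ker dt$. Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,-1]$ and $\eta(0)=2$. For a small function $\rho$ set
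\[
U=\rho\Big(\sum\nolimits_k\eta(u_k/\rho)-1\Big),\qquad X=X^0\cap\{U\le 0\}.
\]
Put $a_k=\eta'(u_k/\rho)$. On $\d X$ we have $\sum a_k\ge 1$, because $\eta'\ge\eta$ on $[-1,0]$. Since $\rho\,\eta(u/\rho)$ is convex in $(u,\rho)$,
\[
dU=\sum a_k\,du_k+O(|d\rho|),\qquad \nabla^2U\ge\sum a_k\nabla^2u_k-C|\nabla^2\rho|\,g.
\]
So for small $\rho$ the domain $X$ satisfies (C1), and by \eqref{eq: angle} its boundary satisfies \eqref{eq: II}. The lowest principal curvature is then at least $-CR^{3/2}$, and all the others are at least $-CR^{-4}$. As $R$ is large, (C3) holds. Thus $X$ is a cusp.
\end{proof}

\begin{proof}[Proof of (2)]
By ($\ast$), all vertex and edge groups are fundamental groups of parallelizable tempered manifolds of $K\le -1$ of one dimension, which we again call $m$. Subdividing the edges, we may assume that the vertices have colors $0$, $1$, and that each edge joins vertices of different colors. Write $Y_v/G_v$ for the manifold at a vertex $v$, and $G_e$ for the group of an edge $e$.

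\smallskip\noindent{\it The pieces.}
Run Steps 1--5 simultaneously over the components of a manifold $W$ that has one line, with coordinate $x$, for each vertex and each edge. Take $\beta_W=0$. Let $\psi_W$ be proper, and constant on each interval $[-1,11]$, with a larger value for an edge than for its endpoints.

Over the line of an edge $e$ take $N=G_e$, and let $\mathcal Y_0$, $\mathcal Y_1$ be the trivial bundles whose fibers are the Hadamard manifolds of the two endpoints. Arrange that $\phi_0=2$ for $x\le 6$ and $\lambda_0=0$ for $x\ge 8$, while $\phi_1=2$ for $x\ge 4$ and $\lambda_1=0$ for $x\le 2$. Over the line of a vertex $v$ of color $i$ take $N=G_v$, $\phi_i=2$, $\lambda_{1-i}=0$, and $u_{ii}=0$. On the vertex lines use $2S$ in place of $S$, which does not affect the estimates.

We describe the gluing at a vertex $v$ of color $0$; for color $1$ replace $x$ by $10-x$. Over $|x|\le 1$ the covering $Y_v/G_e\to Y_v/G_v$ induces a local isometry from the domain $X_e^0$ of each adjacent edge into the interior of the domain $X_v^0$.

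All faces of $X^0_e$ over $|x|\le 1$ are strictly convex. Only the face (B) needs checking, and its fiber is an ordinary warped factor there. In general, suppose that a warped factor has $\theta=-\mu(t)\,dt$, and that $p$ is a convex function on the fiber. Then on vectors tangent to the face $p=r(t)$ we have
\begin{equation}
\label{eq: tube}
\nabla^2(p-r)\ \ge\ r'Q+(2\mu r'-r'-r'')\,dt^2.
\end{equation}
For $r=R$ this is positive by \eqref{eq: delay}.

On $X^0_v$ impose one more inequality $u_0:=x-w(t)\le 0$, where $w=(1-e^{-t})/2$, and call its face the {\it wall}. On $X_v^0$ we have $\nabla^2x=2\,dx\,dt$. So $\nabla^2u_0=w'(Q+2\,dt^2)$ on tangent vectors, and the wall is strictly convex.

\smallskip\noindent{\it Separating the sheets.}
Consider the covering $\bigsqcup_eY_v/G_e\to Y_v/G_v$, where $e$ runs over the edges at $v$. Cover $Y_v/G_v$ by $m+1$ disjoint unions of balls, as in Step 1, and choose functions $\kappa_j\ge0$ supported in them with $\max_j\kappa_j=1$. Number the sheets over each ball by distinct positive multiples of $1000$, and let $\xi_j$ be $\kappa_j$ times the number of the sheet. Then $\xi=(\xi_j)$ sends distinct points of each fiber to points of $\R^{m+1}$ at distance $\ge 1000$.

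Let $\R^{m+1}$ act by translations on the upper half-space $\mathbb H=\mathbb H^{m+2}$, and let $o$ be a point at height $1$. The covering map, together with $z\mapsto z+\xi$, embeds $\bigsqcup_e(Y_v/G_e)\times B(o,4)$ in $(Y_v/G_v)\times\mathbb H$ as a locally finite family of disjoint tubes. Give the latter bundle a connection that agrees with the product connection of the tubes up to radius $3$.

Now add a last fiber as in Step 6, this time $\mathbb H$, with the same $f_*$ on all pieces. Over an edge use the product connection, and impose $d(o,z)\le 2-e^{-t}$. This face is strictly convex by \eqref{eq: tube}. Over a vertex use the connection just constructed, and impose $d(o,z)\le R_*(t)$. Here $R_*'>0$, and $R_*$ is chosen before $f_*$, so large that this inequality is strict on the images of the edge pieces. That is possible because $t$ is proper on their union.

Round the corners of each piece as in Step 6. The proof of \eqref{eq: angle} is unaffected by the wall, because $\d_tu_0<0$ and $u_0$ does not depend on the fiber coordinates. We obtain domains $X_v$ and $X_e$ that satisfy (C2) and (C3) with one constant $c$. The parts of the edge pieces over $|x|\le 1$ have strictly convex boundary. They embed isometrically and disjointly in the manifold that contains $X_v$, and they meet $\d X_v$ only along the wall.

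\smallskip\noindent{\it Gluing.}
Use these embeddings to glue the domains $X_e\cap\{-1<x<11\}$ to the domains $X_v$. Near a corner the union has the form $\{\min(u_0,u)\le 0\}$, where $\d_tu_0,\d_tu<0$, and where both Hessians may be assumed positive by Remark~\ref{rmk: defining}. Replace the minimum by
\[
u_0-\rho\,\eta\big((u_0-u)/\rho\big),
\]
where now $\eta$ is smooth and convex with $\eta(s)=\max(s,0)$ for $|s|\ge 1$, and $\rho$ is a small function. Up to $O(|\nabla^2\rho|)$, the Hessian of this function is $(1-\eta')\nabla^2u_0+\eta'\nabla^2u$ minus a multiple of the square of a $1$-form. So the rounded part of the boundary has at most one negative principal curvature, and $\d_t$ still points inward.

The result is a cusp. Its cross-section $V$ is the union of the open vertex pieces $\{x<\frac12\}$ and the open edge pieces $\{-1<x<11,\ d(o,z)<2\}$. These pieces are aspherical with fundamental groups $G_v$ and $G_e$, and the overlap of an edge piece with an adjacent vertex piece is homotopy equivalent to the edge piece. So $\pi_1(V)\cong\G$ by van Kampen's theorem.
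\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Example~\ref{ex: bounded} the class $\T$ contains the required groups. Part (1) is contained in Corollary~\ref{cor: closure}, and part (2) in Corollary~\ref{cor: stable}.
\end{proof}

\end{document}
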